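# Hole binding and $d$-wave symmetry in generalized 2D $t$-$J$-Holstein models: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holes in the planar $t$-$J$ model are coupled to breathing or buckling vibrations of the oxygen atoms, with isotropic exchange and no truncation of the phonon space. We bound the two-hole binding energy uniformly in the lattice size. Buckling modes bind the holes above an explicit coupling, while strong breathing modes keep them off neighboring sites. We then prove that, for every $J/t$ and every even $L\times L$ lattice with $L\ge6$, a sufficiently strong buckling coupling to sufficiently slow phonons gives a unique two-hole ground state. It is a $d_{x^2-y^2}$ singlet. The symmetry is selected by retardation, which makes it easier for the pair to tunnel around a corner than along a line.

---

Lattice vibrations can help or hinder pairing in a doped antiferromagnet, depending on how they couple to the charge. In the cuprates the planar oxygens move either along the Cu–Cu bonds (breathing modes) or out of the plane (buckling modes). Two questions arise for each mode: whether two holes bind, and what the symmetry of the pair is.

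Following approximate treatments [1], Sakai, Poilblanc and Scalapino [2] diagonalized an eight-site cluster with at most one phonon per oxygen, selecting the $d$-wave sector in advance. They found that buckling modes strengthen the binding and breathing modes weaken it. Vidmar *et al.* [3] treated the infinite lattice in a restricted basis built on the Néel state. There buckling favors $d$ over $p$ symmetry, but the splitting collapses at strong linear coupling. Recent simulations also find that $B_{1g}$ phonons can enhance $d$-wave pairing [4]. For on-site Holstein coupling, Yonemitsu, Zhong and Schüttler [5] showed within the adiabatic approximation that Berry phases lead to either a $d$-wave or a $p$-wave pair. The two compete because pair motion in an antiferromagnet is frustrated [6,7].

Here we give what are, to our knowledge, the first proofs for the model of Ref. [2]. Theorem 1 controls the binding energy in the thermodynamic limit. Theorem 2 settles the competition between $d$ and $p$ symmetry at strong buckling coupling and low frequency, and gives the tunneling exponent of the pair. The Berry-phase picture is that of Ref. [5]. What we add is the determination of the signs and actions on lattices of arbitrary size, and a proof that they fix the exact ground state.

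We work on a periodic square lattice of $N=L^2$ sites, with $L\ge6$ even and $t,J,\Omega>0$. The Hamiltonian is

$$
H=T+H_J+\Omega\sum_{\langle ij\rangle}b^\dagger_{ij}b_{ij}+\lambda\sum_{\langle ij\rangle}(b_{ij}+b^\dagger_{ij})(Bn)_{ij},\qquad (Bn)_{ij}=n_i\mp n_j. \tag{1}
$$

Here $n_i$ is the hole number, and upper (lower) signs refer to breathing (buckling) modes. $T$ is the projected hopping with amplitude $-t$. The exchange is $H_J=-J\sum\Pi_{ij}$, where $\Pi_{ij}$ projects on an electron singlet on the bond $ij$.

Let $g=\lambda/\Omega$ and $E_p=\lambda^2/\Omega$. We have $B^TB=4\mp A$, with $A$ the adjacency matrix. Completing the square [8] gives, for $N_h$ holes,

$$
H=T+H_J+H_{ph}-4E_pN_h\pm2E_p\nu,\qquad H_{ph}=\Omega\sum(b+gBn)^\dagger(b+gBn), \tag{2}
$$

where $\nu$ counts adjacent pairs of holes. We use the coordinates $u=-(b+b^\dagger)/2g$. A hole configuration $X$ then has its lattice equilibrium at $u_X=Bn_X$.

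The binding energy is $\Delta_2=E^{(2)}+E^{(0)}-2E^{(1)}$, where $E^{(n)}$ is the ground state energy with $n$ holes. Estimates independent of $N$ are essential here. The uniform buckling mode couples only to $N_h$ and shifts the energy by exactly $-8E_pN_h^2/N$. It therefore contributes $-16E_p/N$ to $\Delta_2$ without changing any electronic correlation. On eight sites this finite-size term is $-2E_p$, as large as the whole attraction in (2).

We begin with the kinetic energy of the holes. For any $p\ge1$ put

$$
\kappa=\min\{4t,\ 3p\,t^2/E_p+\Omega/p\}.
$$

**Lemma 1.** *For both modes, $T+H_{ph}\ge-\kappa N_h$. For one hole and buckling modes, $\kappa$ may be replaced by $4t^2/(3E_p)+\Omega$.*

*Proof.* A configuration $X$ admits at most $4N_h$ hops, each acting unitarily on the spins. Hence $T\ge-4tN_h$.

A hop $X\to X'$ shifts the equilibrium by $d=u_{X'}-u_X$, with $D^2=|d|^2=10$ (breathing) or $6$ (buckling). Let $\Lambda$ be an upper bound on the matrix $\sum dd^T$, summed over the hops out of $X$. The sum over all bonds is $B(4-A)B^T$, whose norm is that of $(4-A)(4\mp A)$. So any $\Lambda\ge64$ (breathing) or $\Lambda\ge16$ (buckling) is allowed. For one hole and buckling modes, the four vectors $d$ have mutual scalar products 2, and $\Lambda=12$ is allowed.

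It follows that $H_{ph}$ is at least $D^2/\Lambda$ times the sum of the oscillator energies along the directions $d$. Dropping the momenta of these oscillators gives

$$
H_{ph}\ge\sum_d\Big(cx_d^2-\frac{D^2\Omega}{2\Lambda}\Big),\qquad x_d=\frac{d\cdot(u-u_X)}{D},\qquad c=\frac{D^2E_p}{\Lambda}.
$$

At fixed $u$, the pair $X,X'$ then contributes a quadratic form in $|\psi_X|,|\psi_{X'}|$. Its diagonal entries are $cx_d^2$ and $c(D-x_d)^2$, and its off-diagonal entry is $-t$. With $y=x_d-D/2$, the lower eigenvalue is

$$
c(y^2+D^2/4)-\sqrt{c^2D^2y^2+t^2}\ \ge\ -\frac{t^2}{cD^2}.
$$

Summing over hops gives $T+H_{ph}\ge-N_h[4t^2\Lambda/(D^4E_p)+2D^2\Omega/\Lambda]$. Take $\Lambda=64p$, $16p$ or $12$. ∎

The magnetic energy can be controlled without knowing the Heisenberg ground state. Let $e(X)$ be the lowest eigenvalue of $H_J$ with static holes on $X$. Write $e_0,e_1,e_2$ for no hole, one hole and two adjacent holes, and set $\Delta_s=e_2+e_0-2e_1$.

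**Lemma 2.** *We have $\Delta_s\le-J/4$. For two non-adjacent holes, $e(X)\ge e_2+J/8$.*

*Proof.* We use the reflection argument of Ref. [9]. Cut the torus along bonds into mirror halves, containing the holes $X_L$ and $X_R$. Let a bar denote reflection, and let $m$ count the cut bonds with exactly one empty end. We claim that

$$
2e(X_L\cup X_R)\ge e(X_L\cup\bar X_L)+e(\bar X_R\cup X_R)+Jm/4. \tag{3}
$$

Rotate the right-hand spins by $\pi$ about the $y$ axis. The spin couplings across the cut become $-J\sum O\otimes O'$, where $O,O'$ are the real matrices $S^x,iS^y,S^z$, taken to be zero on a hole. Write a real ground state in Schmidt form, $\sum s_a\,x_a\otimes y_a$. Use $\sum s_a\,x_a\otimes x_a$ and $\sum s_a\,y_a\otimes y_a$ as trial states for the two symmetric systems. The energies inside the halves agree. The couplings across the cut compare through $2O_{ab}O'_{ab}\le O_{ab}^2+O_{ab}'^2$. The constants $-J/4$ on the cut bonds give the last term of (3).

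One hole next to the cut gives the first assertion. For two non-adjacent holes, choose a cut that separates them and passes next to one of them. Then $m\ge1$, so $2e(X)\ge e_2+\min_Ye(Y)+J/4$, where $Y$ runs over two-hole configurations. Thus no such $X$ attains the minimum. The minimum is therefore $e_2$, and the second assertion follows. ∎

**Theorem 1.** *For all $L,t,J,\Omega$ and $\lambda>0$, buckling modes give*

$$
|\Delta_2-(\Delta_s-2E_p)|\le2\kappa,\qquad \Delta_2\le-\frac J4-2E_p+\frac{8t^2}{3E_p}+2\Omega, \tag{4}
$$

*and breathing modes give*

$$
\Delta_2\ge\Delta_s+\min(2E_p,J/8)-2\kappa. \tag{5}
$$

*Proof.* Static holes with the displaced phonon vacuum have $\langle T\rangle=\langle H_{ph}\rangle=0$. By (2) and Lemma 1, $E^{(N_h)}$ therefore lies between $M-\kappa N_h$ and $M$, where

$$
M=\min_X[e(X)\pm2E_p\nu(X)]-4E_pN_h .
$$

For two holes, Lemma 2 shows that the minimum equals $e_2-2E_p$ for buckling modes. For breathing modes it is at least $e_2+\min(2E_p,J/8)$. The second bound in (4) uses the one-hole form of Lemma 1. ∎

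At the frequency $\Omega=0.2t$ of Refs. [2,3], Eq. (4) proves binding in the thermodynamic limit for all $\lambda\ge0.5t$ and $J\ge0.14t$.

Without phonons the same proof gives $|\Delta_2-\Delta_s|\le8t$. Buckling modes thus strictly deepen the binding once $E_p>4t+\kappa$, for any $J$. Breathing modes strictly weaken it once $\min(2E_p,J/8)>8t+2\kappa$, a condition that requires $J\gg t$.

The hole-hole distance distinguishes the two modes for every $J/t$. In a two-hole ground state, $\langle\nu\rangle$ is the probability that the holes are adjacent. Keep $\nu$ in the lower bound just used, and note that $e_0\le e(X)\le e_0+8J$. This gives

$$
\langle\nu\rangle\ge1-\kappa/E_p\quad\text{(buckling)},\qquad \langle\nu\rangle\le(\kappa+4J)/E_p\quad\text{(breathing)}.
$$

We now turn to the symmetry of the buckling pair, where the phonon dynamics matters. Call two adjacent holes a *dimer* $\alpha$, and put $\zeta_\alpha=+1$ on $x$ bonds and $-1$ on $y$ bonds. Let $C_{ij}=c_{i\uparrow}c_{j\downarrow}-c_{i\downarrow}c_{j\uparrow}$, and let $\Psi_0$ be the undoped ground state.

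**Theorem 2.** *Consider buckling modes, and fix $t$, $J$ and $L$. For every sufficiently large $E_p$ there is $\Omega_*>0$ such that, for $\Omega<\Omega_*$, the two-hole ground state of (1) is nondegenerate and is a spin singlet. Under translations and the point group it transforms like $\sum_\alpha\zeta_\alpha C_\alpha\Psi_0$. Relative to $\Psi_0$ it thus has zero momentum and $d_{x^2-y^2}$ symmetry.*

*As $\Omega\to0$ at fixed $E_p$, the next $2N-1$ levels lie $\exp[-(S+o(1))E_p/\Omega]$ above it, where*

$$
S=4-\tfrac12\ln\tfrac{16}{5}\,(t/E_p)^2+o(E_p^{-2})\qquad(E_p\to\infty).
$$

We first study the electrons at fixed $u$, then the tunneling actions, and finally the full quantum problem. Constants may now depend on $L$, $t$ and $J$. Set $\epsilon=1/E_p$ and $\hbar=\Omega/E_p$. Up to a constant,

$$
H/E_p=-\tfrac14\hbar^2\nabla_u^2+W(u),\qquad W=W_0+\epsilon(T+H_J),\qquad W_0(X;u)=|u|^2-2u\cdot u_X+10 .
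$$

Thus $W_0=|u-u_X|^2$ for a dimer, and $W_0=|u-u_X|^2+2$ otherwise.

The vector $B^Tu_\alpha$ equals 5 on $\alpha$, 1 on the six neighboring sites, and 0 elsewhere. Hence $|u_X-u_\alpha|^2$ equals 8 for a dimer sharing one site with $\alpha$. It is at least 16 for a disjoint dimer, and at least 6 for a non-dimer. Two dimers sharing a site form a *bent* or a *straight* pair.

Let $\mathcal D_\alpha$ be the ball $|u-u_\alpha|^2\le2+\theta$, with $0<\theta\le1/4$. Two such balls meet only if their dimers share a site. For $u\in\mathcal D_\alpha$, let $\beta$ be the dimer nearest to $u$ among those sharing one site with $\alpha$. Then

$$
W_0(X;u)\ge8/3\qquad(X\ne\alpha,\beta). \tag{6}
$$

For dimers sharing a site with $\alpha$, this holds because the squared distances from $u$ to three dimers add up to at least 8. For all other $X$ it follows from the triangle inequality.

By the Marshall–Lieb–Mattis theorem [10], $H_J$ has a unique ground state on a connected bipartite graph with equal sublattices. Its amplitudes are positive in the $S^z=0$ Marshall basis. This applies to $\Psi_0$, and to the ground state $\Psi_\alpha$ with holes on $\alpha$.

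We choose the sign of $\Psi_\alpha$ so that $\Phi_\alpha=C_\alpha^\dagger\Psi_\alpha/\sqrt2$ has nonnegative Marshall amplitudes. Then $\langle\Psi_\alpha,C_\alpha\Psi_0\rangle>0$. Consequently a lattice symmetry $R$ with $R\Psi_0=\chi_0(R)\Psi_0$ satisfies $R\Psi_\alpha=\chi_0(R)\Psi_{R\alpha}$.

**Lemma 3.** *Take $\theta$ small, and then $\epsilon$ small. On $\mathcal D_\alpha$ the lowest eigenvalue $z(u)$ of $W(u)$ is simple, and its real unit eigenvector $v$ has $\langle\Psi_\alpha,v\rangle\neq0$. On $\mathcal D_\alpha\cap\mathcal D_\beta$,*

$$
\langle\Psi_\alpha,v\rangle\langle\Psi_\beta,v\rangle<0. \tag{7}
$$

*With $z_0=\min_XW_0(X;u)$, we have $z=z_0+\epsilon e_2+O(\epsilon^2)$ on $\mathcal D_\alpha$. Uniformly for $r=|u-u_\alpha|\le r_1<\sqrt2$,*

$$
z=r^2+\epsilon e_2-\epsilon^2t^2\sigma(u)+O(\epsilon^3),\qquad \sigma(u)=\sum_Y\frac1{W_0(Y;u)-W_0(\alpha;u)}, \tag{8}
$$

*where $Y$ runs over the six configurations one hop from $\alpha$.*

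*Proof.* Let $P$ project on the span of $\Psi_\alpha$ and $\Psi_\beta$. Split its complement into $Q_1$, the excited spin states on these two dimers, and $Q_2$, all other configurations.

We have $z_0-O(\epsilon)\le z\le z_0+\epsilon e_2$, and $T$ does not connect dimers. So $W-z$ is at least $c\epsilon$ on $Q_1$, by the finite-volume spin gap. By (6) it is at least $1/3$ on $Q_2$. The coupling between these blocks is $O(\epsilon)$. Hence $W-z$ is positive on $Q_1+Q_2$, and the $Q_2$ block of its inverse is $(W_0-z_0)^{-1}+O(\epsilon)$.

Since $P$ couples only to $Q_2$, the Schur complement is the $2\times2$ matrix

$$
F=P\,[\,W_0+\epsilon e_2-z-\epsilon^2\,T(W_0-z_0)^{-1}T\,]\,P+O(\epsilon^3).
$$

It is nonnegative and singular, and $P$ maps the lowest eigenspace of $W$ bijectively onto its kernel. This gives the $O(\epsilon^2)$ estimate.

If $W_0(\beta)-W_0(\alpha)$ exceeds a fixed positive number, $F_{\beta\beta}$ is bounded below. The kernel is then one dimensional, with a nonzero $\alpha$ component. Also $F_{\alpha\alpha}=F_{\alpha\beta}^2/F_{\beta\beta}=O(\epsilon^4)$, which is (8).

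It remains to treat $W_0(\beta)\le2+2\theta$. Then $u$ is within $O(\sqrt\theta)$ of the midpoint of $u_\alpha$ and $u_\beta$. Write $\alpha=ij$ and $\beta=jk$. The intermediate configurations are $\{i,k\}$ and, for a bent pair in the plaquette $ijkl$, also $\{j,l\}$. At the midpoint both have $W_0-z_0=4$. Therefore

$$
F_{\beta\alpha}=-\tfrac14\epsilon^2\big[\langle\Psi_\beta,T^2\Psi_\alpha\rangle+O(\sqrt\theta)+O(\epsilon)\big].
$$

For a straight pair, the two hops give $t^2\sum_sc^\dagger_{is}c_{ks}$. On these states this equals $-t^2C_{jk}C^\dagger_{ij}$, so

$$
\langle\Psi_\beta,T^2\Psi_\alpha\rangle=-2t^2\langle\Phi_\beta,\Phi_\alpha\rangle .
$$

For a bent pair, the two routes add up to

$$
t^2\sum_sc^\dagger_{is}c_{ks}+t^2\sum_{ss'}c^\dagger_{ls}c_{ks}c^\dagger_{is'}c_{ls'}=t^2\,C^\dagger_{il}C_{kl}.
$$

On singly occupied sites $C^\dagger C=2\Pi$. On the empty plaquette $\langle0|C_{jk}C_{il}C^\dagger_{kl}C^\dagger_{ij}|0\rangle=-2$. At half filling we therefore have $C^\dagger_{jk}C^\dagger_{il}C_{kl}C_{ij}=-8\,\Pi_{jk}\Pi_{il}\Pi_{kl}\Pi_{ij}$, and

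$$
\langle\Psi_\beta,T^2\Psi_\alpha\rangle=-4t^2\langle\Phi_\beta,\Pi_{il}\Pi_{kl}\Phi_\alpha\rangle .
$$

The $\Pi$'s have nonnegative entries in the Marshall basis, and the Néel configuration contributes a strictly positive term to both overlaps. Hence $F_{\beta\alpha}>0$ in both cases. The kernel of $F$ is then one dimensional, with nonzero components of opposite signs. ∎

Equation (7) expresses the frustration found in Ref. [6]. The $d$-wave signs $\zeta_\alpha$ are opposite on every bent pair, as (7) demands, but equal on every straight pair. For an Ising background the two amplitudes coincide at second order in $t$, which leaves a flat band [7]. The lattice motion separates them.

Put $V=z-\min z$. Let $\rho(u,u')$ be the Agmon distance, the infimum of $2\int\sqrt V\,|du|$ over paths from $u$ to $u'$.

**Lemma 4.** *For small $\epsilon$, $V$ has one zero $w_\alpha$ near each $u_\alpha$, and no others. The distances $S$ and $S'$ between the zeros of a bent and of a straight pair are*

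$$
S=4-\tfrac14\epsilon^2t^2\ln\tfrac{256}{25}+o(\epsilon^2),\qquad S'=S+\tfrac14\epsilon^2t^2\ln\tfrac54+o(\epsilon^2). \tag{9}
$$

*For some $c>0$, every point outside $\mathcal D_\alpha$ is farther than $S/2+c$ from $w_\alpha$.*

*Proof.* Since $z=z_0+O(\epsilon)$, all minima lie near the $u_\alpha$. For $r\le1$, the estimate in Lemma 3 with only $\Psi_\alpha$ projected out gives a gap at least $c\epsilon$ above $z$. The eigenvalue equation shows that the part of $v$ outside the configuration $\alpha$ is $O(\epsilon)$. Second-order perturbation theory in $u$ then gives $z$ the Hessian $2+O(\epsilon)$. So the minimum $w_\alpha$ is unique, and all these minima are equal by symmetry. By (8), $w_\alpha-u_\alpha=O(\epsilon^{3/2})$.

We have $z_0=r^2$ for $r\le\sqrt2$, and $z_0\ge1$ in the rest of $\mathcal D_\alpha$. Leaving $\mathcal D_\alpha$ thus costs at least $2+2(\sqrt{2+\theta}-\sqrt2)-o(1)$. The segment $u(s)=(1-s)u_\alpha+su_\beta$ costs $4+o(1)$. This proves the last assertion.

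To find the next order, discard $r<\epsilon^{5/4}$, which contributes $o(\epsilon^2)$. Elsewhere write $\sqrt V-r=(V-r^2)/(\sqrt V+r)$. By Lemma 3 the numerator is $-\epsilon^2t^2[\sigma(u)-\sigma(u_\alpha)]+O(\epsilon^3)$ away from $r=\sqrt2$, and $O(\epsilon^2)$ up to $r=\sqrt2$. The $O(\epsilon^3)$ term integrates to $O(\epsilon^3|\ln\epsilon|)$. By dominated convergence the segment has length

$$
4-2\epsilon^2t^2\int_0^{1/2}\big[\sigma(u(s))-\sigma(u_\alpha)\big]\frac{ds}{s}+o(\epsilon^2). \tag{10}
$$

Conversely, any path from $w_\alpha$ to $w_\beta$ crosses all spheres of radius $\epsilon^{5/4}\le r<\sqrt2$ about $u_\alpha$ and $u_\beta$. Its length is at least $2\int\sqrt V\,dr$, evaluated at one crossing point per sphere and summed over the two balls.

For nearly minimal paths, these points can be chosen to converge to the segment as $\epsilon\to0$. Indeed, length $4+o(1)$ rules out a visit to a third well. Away from the wells $V$ is bounded below, so the motion must be asymptotically radial in both balls, which touch at a single point. The same computation therefore gives (10) as a lower bound.

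On the segment, $B^Tu$ equals $5$, $5-4s$ and $1+4s$ at $j$, $i$ and $k$. It equals 1 at the other neighbors of $j$. At the other neighbors of $i$ it equals $1-s$, except that it is 1 at the corner $l$ of a bent pair. Hence

$$
\sigma_{\rm straight}=\frac14+\frac1{8-8s}+\frac3{8-6s},\qquad \sigma_{\rm bent}=\frac14+\frac2{8-8s}+\frac2{8-6s}.
$$

The integrals in (10) are $\frac18(\ln2+3\ln\frac85)$ and $\frac18(2\ln2+2\ln\frac85)$, which gives (9). ∎

The two functions $\sigma$ agree at $s=0$. The difference $S'-S$ arises entirely while the lattice is in transit between the wells, so it is a retardation effect.

**Proof of Theorem 2.** Fix a small $\epsilon$, and choose $\delta>0$ smaller than both $(S'-S)/2$ and the constant $c$ of Lemma 4. Put

$$
\rho(u)=\min_\alpha\rho(u,w_\alpha),\qquad \mathcal U=\{\rho(u)<S/2+\delta\}.
$$

This region is a union of Agmon balls, each contained in its $\mathcal D_\alpha$. Their closures meet only for bent pairs. By (7), requiring $\zeta_\alpha\langle\Psi_\alpha,v\rangle>0$ in the ball $\alpha$ defines a continuous eigenvector $v(u)$ on $\overline{\mathcal U}$. It is separated from the rest of the spectrum by a gap $\gamma_0>0$.

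Define the $d$-wave character by $\zeta_{R\alpha}=\chi_d(R)\zeta_\alpha$. The function $v$ is invariant under $\tilde R=\chi_0(R)\chi_d(R)R$, with $R$ acting on both electrons and phonons. We must show that the ground state is unique and invariant under every $\tilde R$.

Let $\mathcal H=-\frac14\hbar^2\nabla^2+W-\min z$ have eigenvalues $\mathcal E_0\le\mathcal E_1\le\cdots$. Let $\mathcal H^D$ be its Dirichlet restriction to $\mathcal U$, with eigenvalues $\mathcal E^D_n$. Trial functions of width $\sqrt\hbar$ show that the lowest $2N$ eigenvalues of each are $O(\hbar)$.

We use Agmon's estimate [11]: for fixed $r,\eta>0$, a normalized eigenfunction with eigenvalue $O(\hbar)$ has norm $O(e^{-(r-\eta)/\hbar})$ on $\{\rho\ge r\}$. Its proof needs only $W-\min z\ge V$, so it applies to matrix potentials. Cutting eigenfunctions off just inside $\mathcal U$ and using min-max gives

$$
\mathcal E_n\le\mathcal E_n^D\le\mathcal E_n+O(e^{-(S+\delta)/\hbar}),\qquad n=0,1. \tag{11}
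$$

The main step is a lower bound on the Dirichlet gap. We combine the path-integral method of Simon [11] with positivity in a self-dual cone [12]. Fix $0<\eta<\delta/4$. For a bent pair, take a smooth curve from $w_\alpha$ to $w_\beta$ of length less than $S+\eta$. It lies in $\mathcal U$. Traversing it at a speed slightly above $\sqrt V$ gives a path $\gamma_*$ of finite duration $\tau$ with

$$
\int_0^\tau(|\dot\gamma_*|^2+V)\,ds<S+\eta .
$$

By the Feynman–Kac formula, $K^D=e^{-\tau\mathcal H^D/\hbar}$ is an integral over Brownian paths in $\mathcal U$. A path has weight $e^{-\int V/\hbar}U_\gamma$, where $U_\gamma$ is the time-ordered exponential of $-(W-z)/\hbar$. Note that $\|U_\gamma\|\le1$.

Call a path *slow* if it moves by at most $\xi$ during every time interval of length $2\ell\hbar$. Let $K$ be the contribution of the slow paths. This operator is real, symmetric and compact, and it commutes with the $\tilde R$. Increments over such an interval have variance $O(\ell\hbar^2)$. The Gaussian tail bound and Schur's test therefore give

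$$
\|K-K^D\|=O(e^{-c/\hbar^2}). \tag{12}
$$

Divide $[0,\tau]$ into steps of duration between $\ell\hbar$ and $2\ell\hbar$. Consider one step of a slow path, from $u$ to $u'$. By Duhamel's formula, its propagator differs from the one frozen at $u$ by $O(\ell\xi)$. The frozen propagator differs from $v(u)v(u)^T$ by at most $e^{-\gamma_0\ell}$. For $\ell$ large and then $\xi$ small, the step therefore obeys $\|U-v(u')v(u)^T\|\le1/4$.

The cone $\Gamma(u)=\{y:\langle v(u),y\rangle\ge|y|/\sqrt2\}$ is self-dual. For $y\in\Gamma(u)$ and $y'\in\Gamma(u')$ we obtain

$$
\langle y',Uy\rangle\ge\tfrac12\langle y',v(u')\rangle\langle v(u),y\rangle .
$$

Each step thus maps cone into cone. The same inequality holds for the whole path, with $\frac12$ replaced by $2^{-\tau/(\ell\hbar)}$. We take $\ell$ large enough that this factor exceeds $e^{-\eta/\hbar}$.

Let $O_\alpha$ be small balls of fixed radius around the $w_\alpha$. Take $u\in O_\alpha$ and $u'\in O_\beta$, where $\alpha,\beta$ is a bent pair or $\beta=\alpha$. Shift the Brownian bridge onto $\gamma_*$, or onto the constant path, with a linear correction of the endpoints. With probability tending to one, the shifted bridge is slow and stays in a thin tube. The Cameron–Martin formula and Jensen's inequality then give

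$$
\langle y',K(u',u)y\rangle\ge q\,\langle y',v(u')\rangle\langle v(u),y\rangle,\qquad q=e^{-(S+3\eta)/\hbar}. \tag{13}
$$

For all other $u,u'$ the left side is nonnegative.

By self-duality, every real function decomposes as $f=f_+-f_-$, with $f_\pm(u)\in\Gamma(u)$ pointwise orthogonal. The function $\hat f=f_++f_-$ has the same pointwise norm as $f$, and

$$
\langle\hat f,K\hat f\rangle-\langle f,Kf\rangle=4\langle f_+,Kf_-\rangle\ge0 .
$$

So the top eigenvalue $\mu_0$ of $K$ has a normalized eigenvector $\psi_0$ with values in the cones. By averaging over the group we may take it invariant under the $\tilde R$.

Let $\psi_1\perp\psi_0$ be a normalized eigenvector for the second eigenvalue $\mu_1$, and put $G=\mu_0-\mu_1$. Write $m_\alpha(f)=\int_{O_\alpha}\langle v,f\rangle\,du$. For any real $a$, the function $f=\psi_1-a\psi_0$ satisfies, by (13),

$$
G=\mu_0\|f\|^2-\langle f,Kf\rangle\ge4q\,m_\alpha(f_+)\,m_\beta(f_-). \tag{14}
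$$

Both $\mu_0$ and $\mu_1$ are bounded away from zero, by (12). For unit $\psi$, the vector $K^D\psi$ has energy $O(\hbar)$. Hence $\psi_0$ and $\psi_1$ have norm $o(1)$ outside $O=\bigcup O_\alpha$. In particular $m=m_\alpha(\psi_0)$ is positive, and it does not depend on $\alpha$.

Put $a_\alpha=m_\alpha(\psi_1)/m$. For a bent pair, take $a=(a_\alpha+a_\beta)/2$ in (14). Then take $\beta=\alpha$ and $a=a_\alpha$. These choices give

$$
m^2(a_\alpha-a_\beta)^2\le G/q,\qquad \|\psi_1-a_\alpha\psi_0\|^2_{L^1(O_\alpha)}\le2G/q .
$$

Bent pairs connect all dimers, and $\|\psi_0\|_{L^1(O_\alpha)}\le\sqrt2\,m$. So for a single value of $a$ we have $\|f\|_{L^1(O)}\le C\sqrt{G/q}$.

The free heat kernel dominates $K$, which gives $\|f\|_\infty\le C\hbar^{-N/2}\|f\|$. Therefore

$$
\tfrac12\|f\|^2\le\|f\|^2_{L^2(O)}\le C\hbar^{-N/2}\|f\|\sqrt{G/q}.
$$

Since $\|f\|\ge1$, we conclude that $G\ge c\hbar^Nq$.

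By (12), it follows for small $\hbar$ that $\mathcal E_1^D-\mathcal E_0^D\ge e^{-(S+4\eta)/\hbar}$. Moreover the Dirichlet ground state is close to $\psi_0$, so it is invariant under the $\tilde R$.

This gap is much larger than the error in (11). Hence the ground state $\psi$ of $\mathcal H$ is nondegenerate, and by spin rotation symmetry it is a singlet. After a symmetric cutoff to $\mathcal U$, its energy is still below $\mathcal E^D_1$. It therefore overlaps the Dirichlet ground state, and has the same character $\chi_0\chi_d$.

Finally, the Agmon balls of radius $S/2$ are disjoint. Cutting $\psi$ off just inside each of them gives $2N$ trial functions with disjoint supports. By Agmon's estimate, $\mathcal E_{2N-1}-\mathcal E_0=O(e^{-(S-6\eta)/\hbar})$. As $\eta$ is arbitrary, the exponent is $S$. ∎

These pairs do not by themselves imply superconductivity, because strong buckling modes also collect many holes into a droplet. Let $\partial$ count the bonds joining a hole to an electron. The last two terms of (2) equal $-8E_pN_h+E_p\partial$, and $T\ge-t\partial$. Diagonalizing a five-site star gives $e_0/2N\ge-5J/8$ [13].

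Now use two trial states. For $e(X)$, take the restriction of $\Psi_0$ to the occupied sites. For $e_0$, take a ground state for $X$ times the restriction of $\Psi_0$ to $X$. These give

$$
-J\partial/16\le e(X)-e_0(1-N_h/N)\le5J\partial/16 .
$$

Comparison with a nearly square block of holes shows that, for $E_p>t+J/16$, every ground state has $\langle\partial\rangle\le C\sqrt{N_h}$. The constant is independent of $L$, so the holes phase separate.

In summary, buckling modes bind two holes above an explicit coupling, uniformly in the lattice size and with all phonon states retained. Strong breathing modes keep the holes off neighboring sites. For strong, slow buckling modes the exact ground state is a $d_{x^2-y^2}$ singlet at every $J/t$, because tunneling around a corner has the smaller action. Two limitations remain. The thresholds in Theorem 2 are not explicit and depend on $L$, unlike the bounds of Theorem 1. Also, neither theorem decides the weak-coupling range $\lambda\le0.3t$ at $J\approx0.4t$, where the evidence is still numerical [2,3].

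---

**References**

[1] N. Bulut and D. J. Scalapino, Phys. Rev. B **54**, 14971 (1996); A. Nazarenko and E. Dagotto, Phys. Rev. B **53**, R2987 (1996).

[2] T. Sakai, D. Poilblanc and D. J. Scalapino, cond-mat/9605198; Phys. Rev. B **55**, 8445 (1997).

[3] L. Vidmar, J. Bonča, S. Maekawa and T. Tohyama, Phys. Rev. Lett. **103**, 186401 (2009).

[4] J. Liu and Y. Wang, arXiv:2610.39710; W. O. Wang *et al.*, arXiv:2610.37746.

[5] K. Yonemitsu, J. Zhong and H.-B. Schüttler, Phys. Rev. B **59**, 1444 (1999).

[6] S. A. Trugman, Phys. Rev. B **37**, 1597 (1988).

[7] R. M. Fye, G. B. Martins and E. Dagotto, Phys. Rev. B **69**, 224507 (2004). Higher orders in $t/J_z$ select the $d$ wave in the phonon-free Ising case.

[8] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); E. H. Lieb and P. Schupp, math-ph/9910037.

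[10] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); B. Simon, Ann. Math. **120**, 89 (1984). For related results on vector bundles see M. Klein and E. Rosenberger, arXiv:2005.13852.

[12] W. G. Faris, J. Math. Phys. **13**, 1285 (1972).

[13] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
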